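\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}

\title{Optimal Fair Taxes in Weighted Congestion Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer, Gairing and Paccagnan proved that fair, efficiently computable taxes attain the optimal price of anarchy in weighted congestion games, up to any $\varepsilon>0$. Their theorem is unconditional for polynomial latencies. For general latencies it assumes that the recursion defining the taxes has a non-decreasing solution. We give a short, self-contained proof of both statements. First, we replace their exponential-size linear program by a polynomial-size one. Second, we bound the equilibrium cost against this program by thinning Poisson variables and applying Jensen's inequality twice. Third, we verify the recursion for polynomials by taking one expectation. The proof removes the loss $\varepsilon$ for polynomially bounded weights, and covers arbitrary weights when the loss is allowed.
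\end{abstract}

\section{Introduction}

Players who share congestible resources ignore the delay they cause to others, so an equilibrium can cost much more than an optimal allocation. A designer can reduce this loss, measured by the \emph{price of anarchy}, by taxing the resources. A tax that depends only on the load of a resource is fair in a strong sense: all users of that resource face the same charge.

Fischer, Gairing and Paccagnan \cite{FGP} determined what such taxes can achieve when players have weights. For a class $\mathcal L$ of latency functions, let
\begin{equation}\label{eq:rho}
\rho=\sup_{\ell\in\mathcal L}\rho_\ell,\qquad
\rho_\ell=\sup_{t>0}\frac{\E[tP\,\ell(tP)]}{t\,\ell(t)},\qquad P\sim\Poi(1).
\end{equation}
Their main theorem \cite[Theorem 2]{FGP} turns non-decreasing solutions of a certain recursion into efficiently computable taxes with price of anarchy at most $\rho+\varepsilon$. For polynomials of degree at most $D$ they solve the recursion explicitly, and $\rho$ is the Bell number $B_{D+1}$ \cite[Theorem 3]{FGP}. They also show that the factor $\rho$ is optimal.

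Their proof has three substantial parts. It solves a linear program (LP) with a variable for every set of players, using the ellipsoid method with subgradients from a dual program that is separated by a knapsack routine. It compares Poisson sums in the convex order, importing a theorem on stochastic orders and an inequality of Makarychev and Sviridenko \cite{MS}. For polynomials, it proves a moment identity through generating functions and three inductions. This suggests two questions:
\begin{itemize}
\item \emph{How much of the exponential-size program do the taxes need?}
\item \emph{Can the moment identity be obtained without computing any moments?}
\end{itemize}
We show that one constraint per resource is enough to couple the players, and that no moments need to be computed.

\subsection{Contributions and Their Implications}

We reprove Theorems 2 and 3 of \cite{FGP}, replacing each of the three parts above.
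\begin{itemize}
\item[C1)] \textbf{A Compact Relaxation.} The parameters of the taxes come from one explicit LP of polynomial size (\emph{Theorem \ref{thm:main}}). No duality, subgradients or separation oracle are involved.
\item[C2)] \textbf{A Self-contained Poisson Bound.} The only probabilistic estimate is \emph{Lemma \ref{lem:poisson}}, proved in a few lines from Jensen's inequality. It applies to the compact LP, and therefore also to the LP of \cite{FGP}.
\item[C3)] \textbf{Polynomial Latencies by One Expectation.} The moment identity holds because the left side of the recursion has mean zero under the relevant Poisson load (\emph{Theorem \ref{thm:poly}}).
\end{itemize}
The conclusions are slightly stronger than the original ones. For polynomially bounded weights, as assumed in \cite{FGP}, we reach $\rho$ exactly. For arbitrary weights written in binary we reach $\rho+\varepsilon$, without rounding the weights. As in \cite{FGP}, the existence of non-decreasing solutions is a hypothesis for general latencies and is proved for polynomials.

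\subsection{Techniques}

We keep the taxes of \cite{FGP} and the short first step of their analysis. That step bounds the cost of any equilibrium by the cost of placing a Poisson number of copies of each player on each resource.

Our relaxation asks each player only for the total load $t$ that it meets on a resource, which we call its \emph{level}. A player of weight $w$ at level $t$ accounts for a share $w/t$ of the load, and we require the shares on each resource to sum to at most one.

To see why this suffices, let each copy of weight $w$ and level $t$ survive with probability $w/t$, and raise its weight to $t$ if it does. This preserves the load on average, so it can only increase the expectation of a convex cost. The constraint on shares says that the number of survivors is Poisson with mean at most one, which produces the variable $P$ in \eqref{eq:rho}.

\subsection{Related Work}

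\paragraph{Taxation Mechanisms.}
Caragiannis, Kaklamanis and Kanellopoulos \cite{CKK} treated linear latencies. Bil\`o and Vinci \cite{BV} obtained the Bell numbers with taxes built from an optimal allocation. Paccagnan and Gairing \cite{PG} settled the unweighted case, using the recursion that \cite{FGP} extends to weights. The first step of our proof is their smoothness argument, in the sense of Roughgarden \cite{R}. We know of no earlier proof of the weighted theorem other than that of \cite{FGP}.

\paragraph{Compact Relaxations.}
The LP used in \cite{FGP} is due to \cite{MS}. The closest precedent for ours is the work of Feng, Hu and Li \cite{FHL}. They replace configuration LPs for Nash social welfare and machine scheduling by compact programs in which small items are spread out up to a water level, taken from a geometric grid. Our LP is in the same spirit. Their analysis concerns Shmoys--Tardos rounding, whereas ours concerns Poisson loads and equilibria. Section \ref{sec:weak} uses a standard arc-flow formulation; see \cite{arc}.

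\paragraph{Poisson Sums.}
The probabilistic ingredients are known, and we prove them in the form we need. The first inequality in the proof of Lemma \ref{lem:poisson} says that rarer and larger jumps increase a compound Poisson variable in the convex order; see, for example, \cite[Lemma B.6]{ACR}. The second is due to Makarychev and Sviridenko \cite{MS}. The tax recursion is the compound Poisson Stein equation of Barbour, Chen and Loh \cite{BCL}, and \eqref{eq:stein} below is the identity behind their method. Our contribution is to match the relaxation to the thinning, and to recognize the moment identity of \cite{FGP} as a case of \eqref{eq:stein}.

\subsection{Weighted Congestion Games and Taxes}

\paragraph{Games.}
There are players $i\in[N]=\{1,\dots,N\}$ and a finite set $\mathcal R$ of resources. Player $i$ has a weight $w_i>0$ and an explicitly listed set of actions $\mathcal A_i\subseteq 2^{\mathcal R}$. Write $w(S)=\sum_{i\in S}w_i$ and $W=w([N])$. An allocation $a=(a_1,\dots,a_N)$ puts the load $x_r(a)=w(\{i:r\in a_i\})$ on resource $r$. This resource has a latency $\ell_r\in\mathcal L$, which can be evaluated in polynomial time. With $c_r(x)=x\ell_r(x)$, the social cost is $\SC(a)=\sum_r c_r(x_r(a))$, and $\OPT$ is its minimum.

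\begin{assumption}\label{ass:convex}
Every $\ell\in\mathcal L$ is non-negative and non-decreasing on $[0,\infty)$, and $x\ell(x)$ is convex.
\end{assumption}

This assumption is in force throughout, and the class $\mathcal L$ is fixed. We read $0/0$ as $1$ in \eqref{eq:rho}. For the upper bounds we may suppose that $\rho<\infty$, and then
\begin{equation}\label{eq:growth}
\E[c_r(tP)]\le\rho\,c_r(t)\qquad\text{for all }t>0.
\end{equation}

\paragraph{Taxes and Price of Anarchy.}
Taxes $\tau_r:(0,\infty)\to[0,\infty)$ give the perceived latencies $f_r=\ell_r+\tau_r$ and the perceived costs $\bar C_i(a)=\sum_{r\in a_i}f_r(x_r(a))$. They do not enter the social cost. A random allocation $a$ is a \emph{coarse correlated equilibrium} if
\[
\E[\bar C_i(a)]\le\E[\bar C_i(b,a_{-i})]\qquad\text{for all }i\in[N],\ b\in\mathcal A_i.
\]
The taxes have price of anarchy at most $\gamma$ if $\E[\SC(a)]\le\gamma\,\OPT$ for every such equilibrium. This covers pure and mixed Nash equilibria and correlated equilibria as special cases.

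\subsection{Roadmap}

Section \ref{sec:taxes} proves the main theorem, and Section \ref{sec:poly} makes it explicit for polynomial latencies. Section \ref{sec:lower}, which neither proof uses, recalls why the factor is optimal.

\section{Optimal Taxes from a Compact Relaxation}\label{sec:taxes}

The construction combines a relaxation with a family of taxes parametrized by its solution. The following assumption is made in \cite{FGP}. We use it only where stated.

\begin{assumption}\label{ass:weights}
All weights are multiples of some $\delta>0$, and $W/\delta$ is polynomially bounded.
\end{assumption}

\subsection{LP Relaxations}

A \emph{fractional allocation} $(y,v)$ consists of a probability vector $(y_{i,b})_{b\in\mathcal A_i}$ for each player, together with the marginals $v_{r,i}=\sum_{b\in\mathcal A_i:\,r\in b}y_{i,b}$. Both programs below optimize over fractional allocations and further non-negative variables. The \emph{configuration LP} of \cite{MS,FGP} has a variable $z_{S,r}$ for each $S\subseteq[N]$ and each resource $r$:
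\begin{equation}\label{eq:config}
\min\ \sum_{r,S}c_r(w(S))\,z_{S,r}
\qquad\text{s.t.}\qquad
\sum_{S\ni i}z_{S,r}=v_{r,i}\ \ \forall r,i,\qquad
\sum_S z_{S,r}=1\ \ \forall r.
\end{equation}
We need it only because the original theorem refers to it. Given a finite set $\Theta\subset(0,\infty)$ of levels, the \emph{level LP} has a variable $u_{r,i,t}$ for each $r$, each $i$, and each $t\in\Theta$ with $t\ge w_i$:
\begin{equation}\label{eq:level}
\min\ \sum_{r,i,t}w_i\,\ell_r(t)\,u_{r,i,t}
\qquad\text{s.t.}\qquad
\sum_t u_{r,i,t}=v_{r,i}\ \ \forall r,i,\qquad
\sum_{i,t}\frac{w_i}{t}\,u_{r,i,t}\le1\ \ \forall r.
\end{equation}
Think of $u_{r,i,t}$ as the probability that $i$ uses $r$ and that the load of $r$ is $t$. We write $\val(u)$ for the objective of \eqref{eq:level}.

\subsection{Parametrized Taxes}

Fix a fractional allocation $(y,v)$. For each resource $r$, take independent $P_{r,i}\sim\Poi(v_{r,i})$ and define
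\[
X_r=\sum_i w_iP_{r,i},\qquad
(\Lambda_r f)(x)=xf(x)-\sum_i v_{r,i}\,w_i\,f(x+w_i),
\]
where $xf(x)$ is $0$ at $x=0$. We speak of \emph{$v$-taxes} when every perceived latency $f_r$ is non-decreasing and satisfies the recursion of \cite{FGP},
\begin{equation}\label{eq:rec}
(\Lambda_r f_r)(x)=c_r(x)-\E[c_r(X_r)]\qquad\text{for all }x\ge0.
\end{equation}
The \emph{parametrized mechanism} of \cite{FGP} is a rule that supplies $v$-taxes for a given $v$. Their algorithm takes this rule as given and applies it to the vector $v$ that it computes. Theorem \ref{thm:main}(b) follows the same convention, and Section \ref{sec:weak} shows that less is enough.

\subsection{The Main Theorem}

\begin{theorem}[{cf.\ \cite[Theorem 2]{FGP}}]\label{thm:main}
For every weighted congestion game with latencies in $\mathcal L$, the following hold.
\begin{itemize}
\item[(a)] If $(z,y,v)$ is optimal for \eqref{eq:config}, then any $v$-taxes have price of anarchy at most $\rho$.
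\item[(b)] For every $\varepsilon>0$, one can compute in polynomial time a vector $v$ such that any $v$-taxes have price of anarchy at most $\rho+\varepsilon$. Under Assumption \ref{ass:weights}, this holds with $\varepsilon=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that for every feasible solution $(u,y,v)$ of the level LP, and every coarse correlated equilibrium $a$ under $v$-taxes,
\begin{equation}\label{eq:chain}
\E[\SC(a)]\ \le\ \sum_r\E[c_r(X_r)]\ \le\ \rho\cdot\val(u).
\end{equation}
A deviation by player $i$ raises each load by at most $w_i$. Since the $f_r$ are non-decreasing, the equilibrium condition gives $\E[\bar C_i(a)]\le\E\sum_{r\in b}f_r(x_r(a)+w_i)$ for all $b\in\mathcal A_i$. Multiply by $w_iy_{i,b}$, sum over $i$ and $b$, and use \eqref{eq:rec}:
\[
0\ \ge\ \E\sum_r(\Lambda_rf_r)(x_r(a))\ =\ \E[\SC(a)]-\sum_r\E[c_r(X_r)].
\]
This is the first inequality of \eqref{eq:chain}. For the second, fix $r$ and write each $P_{r,i}$ as a sum over $t$ of independent $\Poi(u_{r,i,t})$ variables. Apply Lemma \ref{lem:poisson} below with indices $j=(i,t)$, $s_j=w_i$ and $t_j=t$. Its hypothesis is the last constraint of \eqref{eq:level}. Together with \eqref{eq:growth} it gives
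\[
\E[c_r(X_r)]\ \le\ \sum_{i,t}\frac{w_i}{t}\,u_{r,i,t}\,\E[c_r(tP)]\ \le\ \rho\sum_{i,t}w_i\,\ell_r(t)\,u_{r,i,t}.
\]
Summing over $r$ proves \eqref{eq:chain}.

\medskip\noindent\emph{Part (a).}
Take $\Theta=\{w(S):S\ne\emptyset\}$ and $u_{r,i,t}=\sum_{S\ni i:\,w(S)=t}z_{S,r}$. Then $\sum_tu_{r,i,t}=v_{r,i}$, and
\[
\sum_{i,t}\frac{w_i}{t}\,u_{r,i,t}=\sum_{S\ne\emptyset}z_{S,r}\le1,
\qquad
\sum_{i,t}w_i\,\ell_r(t)\,u_{r,i,t}=\sum_Sc_r(w(S))\,z_{S,r}.
\]
So $(u,y,v)$ is feasible, and $\val(u)$ is the optimal value of \eqref{eq:config}. This is at most $\OPT$, because every allocation gives a $0$--$1$ solution of \eqref{eq:config} with the same cost. Now apply \eqref{eq:chain}.

\medskip\noindent\emph{Part (b).}
We solve \eqref{eq:level} for a small set $\Theta$ with $\max\Theta\ge W$. To bound its optimum, take an optimal allocation $a^*$ with loads $x_r$. For each used resource, let $t_r$ be the least level with $t_r\ge x_r$. Set $y_{i,a_i^*}=1$ and $u_{r,i,t_r}=1$ for $r\in a_i^*$, with all other entries of $y$ and $u$ zero. This solution is feasible, because $w_i\le x_r\le t_r$ for the users of $r$ and their shares sum to $x_r/t_r$. Summing over the used resources, its value is $\sum_rx_r\ell_r(t_r)\le\sum_rc_r(t_r)$.

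Under Assumption \ref{ass:weights}, take $\Theta=\{\delta,2\delta,\dots,W\}$. The LP has polynomial size and $t_r=x_r$, so its optimum is at most $\OPT$. Then \eqref{eq:chain} gives the bound $\rho$.

For arbitrary weights, put $\eta=1/\lceil6\rho^2/\varepsilon\rceil$. Take the levels $(1+\eta)^k\min_iw_i$ for $k=0,1,\dots$, up to the first one that reaches $W$. The LP has size polynomial in the input and in $1/\varepsilon$, and $t_r\le(1+\eta)x_r$. Since $\Pr(P=2)>1/6$, inequality \eqref{eq:growth} gives $c_r(2x_r)\le6\rho\,c_r(x_r)$. By monotonicity and convexity,
\[
c_r(t_r)\le(1-\eta)\,c_r(x_r)+\eta\,c_r(2x_r)\le(1+\varepsilon/\rho)\,c_r(x_r).
\]
The optimum is therefore at most $(1+\varepsilon/\rho)\,\OPT$, and \eqref{eq:chain} gives the bound $\rho+\varepsilon$.
\end{proof}

It remains to prove the estimate used in \eqref{eq:chain}.

\begin{lemma}\label{lem:poisson}
Let $c:[0,\infty)\to[0,\infty)$ be convex with $c(0)=0$. For $j\in[n]$, let $Q_j\sim\Poi(u_j)$ be independent, let $0<s_j\le t_j$, and put $q_j=u_js_j/t_j$. If $\sum_jq_j\le1$, then for $P\sim\Poi(1)$,
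\[
\E\Big[c\Big(\sum_js_jQ_j\Big)\Big]\le\sum_jq_j\,\E[c(t_jP)].
\]
\end{lemma}

\begin{proof}
Given $Q=(Q_1,\dots,Q_n)$, draw $M_j\sim\Bin(Q_j,s_j/t_j)$ independently. Then $\E[t_jM_j\mid Q]=s_jQ_j$, and by Poisson thinning the $M_j$ are independent with $M_j\sim\Poi(q_j)$. Add an independent $M_0\sim\Poi(q_0)$, where $q_0=1-\sum_{j\ge1}q_j$, and set $t_0=0$. The total $P=\sum_{j\ge0}M_j$ is $\Poi(1)$. Given $P$, the variable $M_j$ is $\Bin(P,q_j)$, so $\E[M_j\mid P]=q_jP$. Hence
\[
\E\Big[c\Big(\sum_{j\ge1}s_jQ_j\Big)\Big]
\le\E\Big[c\Big(\sum_{j\ge0}t_jM_j\Big)\Big]
\le\E\Big[\sum_{j\ge0}\frac{M_j}{P}\,c(t_jP)\Big]
=\sum_{j\ge1}q_j\,\E[c(t_jP)].
\]
The first inequality is Jensen's, conditionally on $Q$. The second is Jensen's for the points $t_jP$ with weights $M_j/P$. When $P=0$ we read $M_j/P$ as $0$, and both integrands in that inequality vanish. The equality follows by conditioning on $P$ and using $c(0)=0$.
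\end{proof}

\subsection{Computing Taxes under a Weaker Hypothesis}\label{sec:weak}

The proof of the main theorem is complete. We add that the parametrized mechanism need not be given to the algorithm. It is enough that $v$-taxes exist, and only for the vectors $v$ in part (a).

\begin{proposition}
Suppose that Assumption \ref{ass:weights} holds and that $v$-taxes exist for every optimal solution $(z,y,v)$ of \eqref{eq:config}. Then taxes with price of anarchy at most $\rho$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Form a graph on the pairs $(i,t)$ with $0\le i\le N$ and $t\in\{0,\delta,\dots,W\}$. From $(i-1,t)$, draw a \emph{skip} arc to $(i,t)$ and, if $t+w_i\le W$, a \emph{take} arc to $(i,t+w_i)$. Sets $S\subseteq[N]$ correspond to paths from $(0,0)$ to layer $N$, and the path of $S$ ends at $(N,w(S))$. By path decomposition, we may replace each vector $(z_{S,r})_S$ in \eqref{eq:config} by a unit flow. Then $v_{r,i}$ is the flow on the take arcs entering layer $i$, and flow ending at $(N,t)$ costs $c_r(t)$ per unit. This LP has polynomial size and yields an optimal $(y,v)$.

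Next, for each $r$, minimize $\lambda_r$ over non-decreasing values $f_r(\delta),f_r(2\delta),\dots,f_r(2W)$, subject to $f_r\ge\ell_r$ and to $(\Lambda_rf_r)(x)\ge c_r(x)-\lambda_r$ for $x\in\{0,\delta,\dots,W\}$. This is again a polynomial-size LP. The constraint at $x=0$ forces $\lambda_r\ge0$, and by hypothesis the value $\E[c_r(X_r)]$ is feasible. The argument for the first inequality of \eqref{eq:chain} needs only these constraints. Every equilibrium therefore costs at most $\sum_r\lambda_r\le\sum_r\E[c_r(X_r)]$, which is at most $\rho\,\OPT$ by the proof of part (a).
\end{proof}

\section{Polynomial Latency Functions}\label{sec:poly}

Now let $\ell_r(x)=\sum_{d=0}^Db_d^rx^d$ with $b_d^r\ge0$. We use the explicit taxes of \cite{FGP}. Given $v$ and $r$, put $\beta_j=\sum_iv_{r,i}w_i^{j+1}$. For each $d$, define
\begin{equation}\label{eq:alpha}
T_d(x)=\sum_{k=0}^d\alpha_k^dx^k,\qquad
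\alpha_d^d=1,\qquad
\alpha_{j-1}^d=\sum_{k=j}^d\binom kj\alpha_k^d\,\beta_{k-j}\quad(j=d,\dots,1).
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 3]{FGP}}]\label{thm:poly}
For every fractional allocation $(y,v)$, the perceived latencies $f_r=\sum_db_d^rT_d$ define $v$-taxes. Consequently:
\begin{itemize}
\item[(a)] If $v$ comes from an optimal solution of \eqref{eq:config}, their price of anarchy is at most $B_{D+1}$.
\item[(b)] For every $\varepsilon>0$, taxes with price of anarchy at most $B_{D+1}+\varepsilon$ can be computed in polynomial time. Under Assumption \ref{ass:weights}, this holds with $\varepsilon=0$.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof idea.} The coefficients \eqref{eq:alpha} make the two sides of \eqref{eq:rec} agree up to a constant. Both sides have mean zero at the random load $X_r$, so that constant is zero.

\begin{proof}
All $\alpha_k^d$ are non-negative and $\alpha_d^d=1$. Thus $f_r$ is non-decreasing and $f_r\ge\ell_r$. By the binomial theorem and \eqref{eq:alpha},
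\[
(\Lambda_rT_d)(x)=\sum_{k=0}^d\alpha_k^dx^{k+1}-\sum_{j=0}^dx^j\sum_{k=j}^d\binom kj\alpha_k^d\,\beta_{k-j}=x^{d+1}-\kappa_d
\]
for some constant $\kappa_d$. Since $k\Pr(P_{r,i}=k)=v_{r,i}\Pr(P_{r,i}=k-1)$ and the $P_{r,i}$ are independent, every polynomial $f$ satisfies $\E[P_{r,i}f(X_r)]=v_{r,i}\,\E[f(X_r+w_i)]$. Multiplying by $w_i$ and summing over $i$ gives
\begin{equation}\label{eq:stein}
\E[(\Lambda_rf)(X_r)]=0.
\end{equation}
For $f=T_d$ this reads $\kappa_d=\E[X_r^{d+1}]$. Summing the formula for $\Lambda_rT_d$ over $d$ with coefficients $b_d^r$ now gives \eqref{eq:rec}.

Finally, for $d\le D$ we have $\E[P^{d+1}]\le\E[P^{D+1}]=B_{D+1}$, the equality being Dobi\'nski's formula. Hence $\rho\le B_{D+1}$. The coefficients \eqref{eq:alpha} are computed from $v$ in polynomial time, so (a) and (b) follow from Theorem \ref{thm:main}.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

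For completeness we recall why the factor is optimal. The arguments are those of \cite[Theorems 1 and 4]{FGP}, shortened by working with an arbitrary weight $t$ instead of a maximizer of \eqref{eq:rho}. We claim no new idea here.

An \emph{intervention} may change the perceived costs and restrict the action sets. It is \emph{fair} if players with equal weights and action sets remain interchangeable, so that symmetric games stay symmetric.

\begin{theorem}[\cite{FGP}]
Let all resources have the same latency $\ell$, which satisfies Assumption \ref{ass:convex} and is positive on $(0,\infty)$. Over these games, every fair intervention has worst-case price of anarchy at least $\rho_\ell$, already for mixed Nash equilibria. Moreover, minimizing the social cost is NP-hard to approximate within any factor below $\rho_\ell$, even with equal weights.
\end{theorem}

\begin{proof}
Write $c(x)=x\ell(x)$ and fix $t>0$. It suffices to prove both claims with $\E[c(tP)]/c(t)$ in place of $\rho_\ell$.

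Let each of $m\ge2$ players of weight $t$ choose one of $m$ resources, so that $\OPT\le m\,c(t)$. After a fair intervention the game is finite and symmetric. It therefore has a mixed Nash equilibrium in which all players use the same distribution $y$ \cite[Theorem 2]{Nash}. Its cost is $\sum_rg_m(y_r)$, where $g_m(p)=\E[c(t\,\Bin(m,p))]$. With $K\sim\Bin(m-2,p)$,
\[
g_m''(p)=m(m-1)\,\E\big[c(tK+2t)-2c(tK+t)+c(tK)\big]\ge0.
\]
The cost is thus at least $m\,g_m(1/m)$. By the Poisson limit theorem and Fatou's lemma, $\liminf_mg_m(1/m)\ge\E[c(tP)]$.

For hardness we use \cite[Theorem 1]{PG}, as \cite{FGP} does. It concerns unweighted games with a common latency $h:\mathbb N\to(0,\infty)$ that is non-decreasing with $kh(k)$ convex. In these games, minimizing the social cost is NP-hard to approximate within any factor below $\sup_{k\in\mathbb N}\E_{Q\sim\Poi(k)}[Qh(Q)]/(kh(k))$. Take $h(k)=\ell(tk)$, for which the term $k=1$ equals $\E[c(tP)]/c(t)$. Giving all players weight $t$ and all resources latency $\ell$ multiplies every social cost by $t$, so the hardness carries over.
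\end{proof}

\end{document}
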